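\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title[$H^\infty$-calculus by Averaging along the Normal]{Bounded $H^\infty$-calculus for a Degenerate Boundary Condition by Averaging along the Normal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a strongly elliptic second order operator with H\"older continuous leading coefficients on a manifold with boundary and bounded geometry. Krietenstein and Schrohe proved that a shift of $A$ has a bounded $H^\infty$-calculus in $L_p$ under the boundary condition $\varphi_0\gamma_0u+\varphi_1\gamma_1u=0$, where $\varphi_1\ge0$ may have zeros. We give a short proof without pseudodifferential operators. Up to an integrable error, the resolvent equals $SR_0+(I-S)R_1$, where $R_0$ and $R_1$ are the Dirichlet and Neumann resolvents and $S$ is an explicit average along the normal geodesics, independent of the spectral parameter. Two bounded derivatives of $\varphi_0$ and $\varphi_1$ suffice.
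\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An operator in $L_p$ that has a bounded $H^\infty$-calculus \cite{McIntosh} of angle less than $\pi/2$ has maximal regularity, and can therefore be used to solve quasilinear parabolic equations. Boundary value problems that satisfy the Lopatinskii--Shapiro condition are well understood in this respect. Seeley \cite{Seeley} obtained bounded imaginary powers for smooth coefficients, and Denk, Dore, Hieber, Pr\"uss and Venni \cite{DDHPV} obtained the $H^\infty$-calculus for H\"older coefficients. Krietenstein and Schrohe \cite{KS} established the calculus for a boundary condition that changes from Robin to Dirichlet type along the boundary and thus falls outside this theory. We show that their theorem follows from the classical Dirichlet and Neumann cases by an elementary computation.

The setting is as follows. Let $(X,g)$ be an $n$-dimensional manifold with boundary and bounded geometry, and fix $\tau>0$. In the charts described in Section \ref{sec:S}, let
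\begin{equation}\label{eq:A}
A=\sum_{k,l=1}^n a^{kl}(x)D_kD_l+\sum_{k=1}^n b^k(x)D_k+c^0(x),\qquad D_k=-i\partial_{x_k},
\end{equation}
with a real symmetric matrix $a=(a^{kl})$. As in \cite{KS}, we call $A$ \emph{$M$-elliptic} if, in every chart, $a\ge 1/M$ and the norms $\|a^{kl}\|_{C^\tau}$, $\|b^k\|_{L_\infty}$, $\|c^0\|_{L_\infty}$ are at most $M$. With $\gamma_0$ the trace and $\gamma_1$ the exterior normal derivative, the boundary operator is
\begin{equation}\label{eq:T}
T=\varphi_0\gamma_0+\varphi_1\gamma_1,\qquad \varphi_1\ge0,\qquad \varphi_0+\varphi_1\ge c>0 .
\end{equation}
Here $\varphi_0,\varphi_1\in C^2_b(\partial X)$ are real-valued; the subscript means that they are bounded together with their first two covariant derivatives.

For $1<p<\infty$, the realization $A_T$ is the operator $A$ in $L_p(X)$ with domain
\[
H^2_{p,T}(X)=\{u\in H^2_p(X): Tu=0\}.
\]
The introduction of \cite{KS} describes the domain by $u,Au\in L_p(X)$ and $Tu=0$. For coefficients as rough as these, $Au$ is not defined for general $u\in L_p(X)$, and $H^2_{p,T}(X)$ is the domain used in the proof there.

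\subsection*{Bounded $H^\infty$-calculus}
Put $\Sigma_\theta=\{\lambda\ne0:|\arg\lambda|<\theta\}$ and $\Lambda_\theta=\mathbb C\setminus\Sigma_\theta$. We only need the calculus for invertible operators, so we call a closed, densely defined operator $B$ \emph{sectorial of type $\theta$} if $\Lambda_\theta$ lies in its resolvent set and $\|(B-\lambda)^{-1}\|\le C(1+|\lambda|)^{-1}$ on $\Lambda_\theta$.

Let $\theta<\vartheta<\pi$. The bounded holomorphic functions on $\Sigma_\vartheta$ form the space $H^\infty(\Sigma_\vartheta)$, and those that decay like a power at $0$ and at $\infty$ form $H^\infty_*(\Sigma_\vartheta)$. For the latter,
\[
f(B)=\frac1{2\pi i}\int_{\partial\Sigma_\theta}f(\lambda)(\lambda-B)^{-1}\,d\lambda .
\]
We say that $B$ has a \emph{bounded $H^\infty(\Sigma_\vartheta)$-calculus} if $\|f(B)\|\le C\|f\|_\infty$ for all $f\in H^\infty_*(\Sigma_\vartheta)$. By the convergence lemma, the calculus and the estimate then extend to $H^\infty(\Sigma_\vartheta)$; see \cite[Chapter 5]{Haase}.

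\subsection*{Main result}

\begin{thm}\label{thm:main}
Let $(X,g)$ be a manifold with boundary and bounded geometry, $A$ an $M$-elliptic operator, $T$ as in \eqref{eq:T}, $1<p<\infty$ and $0<\vartheta<\pi$. There are constants $\nu_0$ and $C$ such that, for all $\nu\ge\nu_0$, the operator $A_T+\nu$ is sectorial of type $\vartheta/2$ and
\[
\|f(A_T+\nu)\|_{\mathcal L(L_p(X))}\le C\|f\|_\infty,\qquad f\in H^\infty(\Sigma_\vartheta).
\]
The constants depend only on $X,p,\tau,\vartheta,M,c$ and the $C^2_b$-norms of $\varphi_0$ and $\varphi_1$.
\end{thm}

For $\varphi_0,\varphi_1\in C_b^\infty(\partial X)$ this is \cite[Theorem 1.3]{KS}. We refer to that paper for the consequences concerning inhomogeneous boundary data and the porous medium equation.

\subsection*{Relation to previous work}
Degenerate boundary conditions of this kind were studied by Kannai \cite{Kannai} and by Taira \cite{Taira}, who proved sectoriality for smooth coefficients on bounded domains. The only earlier proof of the $H^\infty$-calculus known to us is that of \cite{KS}, reviewed in \cite{Schrohe}. It reduces the problem to a hypoelliptic operator on the boundary and extends Boutet de Monvel's calculus to symbols of type $(1,1/2)$ in order to accommodate the parametrix. It then estimates the resulting singular Green term, and reaches H\"older coefficients through fractional power domains and two perturbation theorems.

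None of these steps is needed here. The one substantial result we quote is the theorem of \cite{DDHPV}, applied to the Dirichlet and Neumann problems on a bounded domain. It accounts for the H\"older coefficients in these two nondegenerate cases. Since it requires the Lopatinskii--Shapiro condition, it does not apply to the degenerate operator $T$.

Several of our ingredients are borrowed. For constant coefficients on a half space, the Robin problem is classically solved by an exponentially weighted line of image charges; compare \cite[Section 6.7]{GT}. Our operator $S$ is a version of this device with variable, degenerate coefficients. Glaeser's inequality \cite{Glaeser}, $|d\varphi_1|^2\le C\varphi_1$, is also essential in \cite{KS}, where it gives hypoellipticity. Discarding an integrable part of the resolvent and localizing with functions whose normal derivative vanishes are standard techniques, both used in \cite{KS}. The new points, as far as we know, are the parametrix \eqref{eq:P} below and the commutator estimate behind it.

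\subsection*{Outline of the paper}
Let $t$ be the distance to the boundary. In Section \ref{sec:S} we solve the ordinary differential equation $(\varphi_0-\varphi_1\partial_t)Sw=\varphi_0w$ along the normals. If $\gamma_0u_0=0$ and $\gamma_1u_1=0$, then $u_1+S(u_0-u_1)$ lies in the kernel of $T$. This suggests approximating the resolvent by
\begin{equation}\label{eq:P}
P(\lambda)=SR_0(\lambda)+(I-S)R_1(\lambda),
\end{equation}
where $R_0$ and $R_1$ are the Dirichlet and Neumann resolvents. As $S$ does not depend on $\lambda$, the $H^\infty$-estimates for $R_0$ and $R_1$ pass to $P$.

The error is $[A,S](R_0-R_1)$. In Section \ref{sec:R} we show that it is small, because the second order part of $[A,S]$ carries a positive power of $t$, while $R_0-R_1$ concentrates at the boundary as $\lambda\to\infty$. Section \ref{sec:H} supplies the Dirichlet and Neumann cases and concludes the proof.

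\section{An Averaging Operator}\label{sec:S}

\subsection*{Coordinates and conventions}
We use the following standard features of bounded geometry; see \cite{Schick} and \cite{GS}. The boundary is complete. For some $0<r\le1$, the inward normal geodesics identify a neighborhood of $\partial X$ with $\partial X\times[0,r)$. We write $(y,t)$ for the points of this collar, so that $\gamma_1=-\gamma_0\partial_t$.

There is a uniformly locally finite atlas with two kinds of charts. The boundary charts cover the collar; they consist of $t\in[0,r)$ and geodesic normal coordinates for $y$, ranging over a fixed ball. The interior charts are geodesic normal coordinates on $X$, also ranging over a fixed ball. The metric, its inverse and the transition maps have uniformly bounded derivatives of every order. So does a subordinate partition of unity $(\psi_\ell)$, whose supports lie in a fixed compact subset of the range of the charts of each kind. We arrange that $\gamma_1\psi_\ell=0$ by using, in the boundary charts, a partition of unity on $\partial X$ times a cut-off function of $t$.

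We write $\|u\|_k=\sum_{j\le k}\|\nabla^ju\|_{L_p}$ for the norm of $H^k_p(X)$, $k=0,1,2$. It is equivalent to the $\ell_p$-sum of the norms in the charts. The space $C_c^\infty(X)$ of compactly supported functions that are smooth up to the boundary is dense, and $\gamma_0,\gamma_1:H^2_p(X)\to L_p(\partial X)$ are bounded.

Decreasing $\tau$ and dividing $T$ by $\varphi_0+\varphi_1$, we assume from now on that
\[
0<\tau\le\tfrac12,\qquad \varphi_0+\varphi_1=1 .
\]
All constants depend only on the data listed in Theorem \ref{thm:main}. We fix two smooth functions of $t$ with values in $[0,1]$. The first, $\chi$, equals $1$ near $t=0$ and vanishes for $t\ge r/2$. The second, $\rho$, equals $t$ for $t\le r/2$ and is constant for $t\ge 3r/4$. Both are extended to $X$ by constants.

\subsection*{The operator and its commutator}
For $s\ge0$ put
\[
\Phi_s(y,t)=(y,t+s\varphi_1(y)),\qquad q_s(y)=\varphi_0(y)e^{-s\varphi_0(y)},
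\]
and define
\begin{equation}\label{eq:S}
Sw=\int_0^\infty q_s\cdot\big((\chi w)\circ\Phi_s\big)\,ds,\qquad w\in L_p(X).
\end{equation}
Here $\chi w$ is extended by zero to $\partial X\times[0,\infty)$. The integrand vanishes for $t>r/2$, so we may regard it as a function on $X$.

\begin{lem}\label{lem:S}
The operator $S$ is bounded on $H^k_p(X)$ for $k=0,1,2$. For $w\in H^2_p(X)$,
\begin{align}
TSw&=\varphi_0\gamma_0w,\label{eq:TS}\\
\|ASw-SAw\|_0&\le C\big(\|\rho^\tau\nabla^2w\|_0+\|w\|_1\big).\label{eq:comm}
\end{align}
\end{lem}

\begin{proof}
We work in a boundary chart and write $v=\chi w$, $x=(y,t)$ and $\tilde x=\Phi_s(x)=(y,\tilde t)$. Only points with $\tilde t\le r/2$ contribute. For these, $x$ and $\tilde x$ lie in the same chart and $s\varphi_1\le\tilde t\le1$. Hence $e^{-s\varphi_0}=e^{s\varphi_1}e^{-s}\le e^{1-s}$, and
\begin{equation}\label{eq:q}
|\partial^\alpha q_s(y)|\le C(1+s)^{|\alpha|}e^{-s},\qquad|\alpha|\le2 .
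\end{equation}
The map $\Phi_s$ translates each normal line, and the Riemannian measure on the collar is comparable to the product measure. Therefore
\begin{equation}\label{eq:shift}
\|F\circ\Phi_s\|_0\le C\|F\|_0\qquad\text{if }\supp F\subset\{t\le r/2\},
\end{equation}
uniformly in $s$. By Minkowski's inequality, $S$ is bounded on $L_p(X)$. For the remaining assertions we may assume, by density, that $w\in C_c^\infty(X)$.

The chain rule and \eqref{eq:q} give, for $|\alpha|\le2$,
\[
|\partial^\alpha(q_s\, v\circ\Phi_s)(x)|\le C(1+s)^2e^{-s}\sum_{|\beta|\le|\alpha|}|\partial^\beta v(\tilde x)| .
\]
So we may differentiate twice under the integral in \eqref{eq:S}, and \eqref{eq:shift} shows that $S$ is bounded on $H^1_p(X)$ and $H^2_p(X)$. Next,
\[
(\varphi_0-\varphi_1\partial_t)(q_s\,v\circ\Phi_s)=-\partial_s(q_s\,v\circ\Phi_s).
\]
Integration in $s$ yields $(\varphi_0-\varphi_1\partial_t)Sw=\varphi_0\chi w$. At $t=0$ this is \eqref{eq:TS}.

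For \eqref{eq:comm}, let $K=\sup|\nabla^2\varphi_1|$. Taylor's formula along the geodesic of $\partial X$ through $y$ in the direction of the gradient gives $0\le\varphi_1(y)+\sigma|d\varphi_1(y)|+K\sigma^2/2$ for all $\sigma\in\mathbb R$. This implies Glaeser's inequality $|d\varphi_1|^2\le2K\varphi_1$. The Jacobian matrix $J$ of $\Phi_s$ at $x$ therefore satisfies
\[
|J-I|^2\le Cs^2|d\varphi_1|^2\le Cs^2\varphi_1\le Cs\tilde t .
\]
Moreover $|a(x)-a(\tilde x)|\le C(s\varphi_1)^\tau\le C\tilde t^{\,\tau}$. Since $\tau\le1/2$ and $\tilde t\le1$, we obtain
\begin{equation}\label{eq:key}
|Ja(x)J^{\top}-a(\tilde x)|\le C(1+s)\,\tilde t^{\,\tau}.
\end{equation}
Now consider $E_s=A(q_s\,v\circ\Phi_s)-q_s\,(Av)\circ\Phi_s$. The terms of $E_s(x)$ that contain second derivatives of $v$ add up to
\[
q_s(y)\sum_{k,l}\big(Ja(x)J^\top-a(\tilde x)\big)^{kl}(D_kD_lv)(\tilde x).
\]
Each of the other terms is at most $C(1+s)^2e^{-s}(|\nabla v|+|v|)(\tilde x)$ in modulus. By \eqref{eq:q} and \eqref{eq:key},
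\[
|E_s|\le C(1+s)^2e^{-s}\big(\rho^\tau|\nabla^2v|+|\nabla v|+|v|\big)\circ\Phi_s
\]
almost everywhere. Finally, $Av=\chi Aw+[A,\chi]w$, so that
\[
ASw-SAw=\int_0^\infty\Big(E_s+q_s\,([A,\chi]w)\circ\Phi_s\Big)\,ds .
\]
As $[A,\chi]$ is a first order operator with bounded coefficients, \eqref{eq:comm} follows from \eqref{eq:q}, \eqref{eq:shift} and Minkowski's inequality.
\end{proof}

\section{The Resolvent}\label{sec:R}

As an illustration, take $A=-\partial_t^2$ on the half line, with constants $\varphi_0,\varphi_1\ge0$ and without the cut-off $\chi$. Then $S$ commutes with $A$, and \eqref{eq:P} is exactly the resolvent. The range of $R_0-R_1$ is spanned by a decaying exponential $e^{-\kappa t}$, which $S$ multiplies by $\varphi_0/(\varphi_0+\varphi_1\kappa)$. The denominator is the model for the boundary symbol that is inverted in \cite{KS}. Formula \eqref{eq:S} performs this inversion for all $\kappa$ at once.

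\subsection*{From a parametrix to the resolvent}
We return to the general case and set $\theta=\vartheta/2$. For $\nu\ge1$ and $\lambda\in\Lambda_\theta$ we write
\[
A_\lambda=A+\nu-\lambda,\qquad \mu=(\nu+|\lambda|)^{1/2},
\]
suppressing $\nu$ in the notation.

\begin{defn}\label{def:par}
The boundary operator $T$ \emph{admits parametrices} if, for all $1<p<\infty$ and $M>0$, there are constants $\nu_0\ge1$ and $C$ with the following property. For every $M$-elliptic $A$ and every $\nu\ge\nu_0$ there are operators $P(\lambda):L_p(X)\to H^2_{p,T}(X)$, $\lambda\in\Lambda_\theta$, depending continuously on $\lambda$ in $\mathcal L(L_p(X))$, such that
\begin{align}
\|P(\lambda)h\|_k&\le C\mu^{k-2}\|h\|_0,\qquad k=0,1,2,\tag{P1}\\
\Big\|\int_{\partial\Sigma_\theta}f(\lambda)P(\lambda)h\,d\lambda\Big\|_0&\le C\|f\|_\infty\|h\|_0,\qquad f\in H_*^\infty(\Sigma_\vartheta),\tag{P2}\\
\|A_\lambda P(\lambda)h-h\|_0&\le C\mu^{-\tau}\|h\|_0\tag{P3}
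\end{align}
for all $h\in L_p(X)$.
\end{defn}

\begin{lem}\label{lem:inv}
Suppose that $T$ admits parametrices. Then, after enlarging $\nu_0$ and $C$, the operator $A_\lambda:H^2_{p,T}(X)\to L_p(X)$ is invertible for all $\nu\ge\nu_0$ and $\lambda\in\Lambda_\theta$, and its inverse satisfies {\rm(P1)} and {\rm(P2)}.
\end{lem}

\begin{proof}
Write $A_\lambda P(\lambda)=I+E(\lambda)$. By (P3), $\|E(\lambda)\|\le1/2$ if $\nu_0$ is large. Then $R(\lambda)=P(\lambda)(I+E(\lambda))^{-1}$ is a right inverse of $A_\lambda$ that satisfies (P1).

We prove injectivity first for $A=-\Delta_g$. Let $1/p+1/p'=1$, $u\in H^2_{p,T}(X)$ and $v\in H^2_{p',T}(X)$. At almost every boundary point, the vectors $(\gamma_0u,\gamma_1u)$ and $(\gamma_0v,\gamma_1v)$ are both annihilated by $(\varphi_0,\varphi_1)\ne0$. Hence $\gamma_0u\,\gamma_1v-\gamma_1u\,\gamma_0v=0$, and Green's formula, which extends from $C_c^\infty(X)$ by density, gives
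\[
\int_X(A_\lambda u)\,v=\int_Xu\,(A_\lambda v).
\]
For large $\nu_0$, the first paragraph shows that $A_\lambda v$ ranges over all of $L_{p'}(X)$. Thus $A_\lambda u=0$ implies $u=0$.

For general $A$ we use the method of continuity. The operators $A^\sigma=\sigma A-(1-\sigma)\Delta_g$, $0\le\sigma\le1$, are $M'$-elliptic with $M'=M'(M,X)$. For large $\nu_0$, the maps $A^\sigma_\lambda:H^2_{p,T}(X)\to L_p(X)$ therefore have right inverses whose norms are bounded independently of $\sigma$. If $A_\lambda^\sigma$ is invertible, its inverse is this right inverse. A Neumann series then shows that $A^{\sigma'}_\lambda$ is invertible for $|\sigma'-\sigma|\le\delta$, with $\delta>0$ independent of $\sigma$. Finitely many steps lead from $\sigma=0$ to $\sigma=1$.

So $R(\lambda)$ is the resolvent of $A_T+\nu$. The difference $R(\lambda)-P(\lambda)=-R(\lambda)E(\lambda)$ has norm at most $C\mu^{-2-\tau}\le C(1+|\lambda|)^{-1-\tau/2}$ in $\mathcal L(L_p(X))$. This is integrable over $\partial\Sigma_\theta$, so (P2) passes from $P$ to $R$.
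\end{proof}

\subsection*{The parametrix for the degenerate condition}

\begin{prop}\label{prop:transfer}
If $\gamma_0$ and $\gamma_1$ admit parametrices, then so does every $T$ as in \eqref{eq:T}.
\end{prop}

\begin{proof}
For $j=0,1$ let $R_j(\lambda):L_p(X)\to H^2_{p,\gamma_j}(X)$ be the inverse of $A_\lambda$ given by Lemma \ref{lem:inv}, and define $P(\lambda)$ by \eqref{eq:P}. Since $S$ is independent of $\lambda$ and bounded on $H^k_p(X)$ for $k=0,1,2$, the family $P$ inherits continuity, (P1) and (P2) from $R_0$ and $R_1$.

For $h\in L_p(X)$ put $u_j=R_j(\lambda)h$ and $w=u_0-u_1$. Then
\[
P(\lambda)h=u_1+Sw,\qquad A_\lambda w=0,\qquad \|w\|_k\le C\mu^{k-2}\|h\|_0 .
\]
The boundary condition holds by \eqref{eq:TS}:
\[
TP(\lambda)h=\varphi_0\gamma_0u_1+\varphi_0\gamma_0w=\varphi_0\gamma_0u_0=0 .
\]
It remains to prove (P3). As $A_\lambda u_1=h$ and $A_\lambda w=0$,
\begin{equation}\label{eq:err}
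A_\lambda P(\lambda)h-h=A_\lambda Sw-SA_\lambda w=ASw-SAw .
\end{equation}
The function $\rho w$ vanishes on $\partial X$ and satisfies $A_\lambda(\rho w)=[A,\rho]w$. Hence $\rho w=R_0(\lambda)[A,\rho]w$. Since $[A,\rho]$ is of first order, (P1) for $R_0$ gives $\|\rho w\|_2\le C\|w\|_1$, and so
\[
\|\rho\nabla^2w\|_0\le\|\rho w\|_2+C\|w\|_1\le C\mu^{-1}\|h\|_0 .
\]
By H\"older's inequality,
\[
\|\rho^\tau\nabla^2w\|_0\le\|\rho\nabla^2w\|_0^{\tau}\,\|\nabla^2w\|_0^{1-\tau}\le C\mu^{-\tau}\|h\|_0 .
\]
Together with \eqref{eq:comm}, this bounds the norm of \eqref{eq:err} by $C\mu^{-\tau}\|h\|_0$.
\end{proof}

\section{Bounded $H^\infty$-calculus}\label{sec:H}

Only the Dirichlet and Neumann conditions are left. We deduce what we need from the classical theorem for bounded domains.

\subsection*{Bounded domains}
The following is \cite[Theorem 2.3]{DDHPV}, specialized to second order and to these two boundary conditions. We use its vector-valued form only to make the constants uniform.

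\begin{thm}[Denk, Dore, Hieber, Pr\"uss, Venni]\label{thm:DDHPV}
Let $E$ be a UMD space, $G\subset\mathbb R^n$ a bounded smooth domain, $1<p<\infty$, $j\in\{0,1\}$ and $0<\omega<\theta<\vartheta<\pi$. Let $\mathbf a(x,\xi)=\sum_{k,l}\mathbf a^{kl}(x)\xi_k\xi_l$ with $\mathbf a^{kl}\in C^\tau(\overline G,\mathcal L(E))$, and assume:
\begin{itemize}
\item[(E)] For $x\in\overline G$ and $|\xi|=1$, the spectrum of $\mathbf a(x,\xi)$ lies in $\Sigma_\omega$.
\item[(LS)] Let $x\in\partial G$ have inner unit normal $\mathbf n$, and let $\xi\perp\mathbf n$, $\lambda\in\Lambda_\omega$, $(\xi,\lambda)\ne0$. For every $\eta\in E$, the problem
\[
\mathbf a(x,\xi+\mathbf nD_t)v=\lambda v\quad(t>0),\qquad \partial_t^jv(0)=\eta,
\]
has exactly one solution in $C_0([0,\infty);E)$.
\end{itemize}
Let $\mathbf A$ be the operator $\mathbf a(x,D)$ in $L_p(G;E)$ with domain $\{u\in H^2_p(G;E):\gamma_ju=0\}$. Then, for sufficiently large $\nu_1$, the operator $\mathbf A+\nu_1$ is sectorial of type $\theta$ and has a bounded $H^\infty(\Sigma_\vartheta)$-calculus.
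\end{thm}

\begin{lem}\label{lem:local}
Let $G\subset\mathbb R^n$ be a bounded smooth domain, $1<p<\infty$, $j\in\{0,1\}$ and $M>0$. There are $\nu_0$ and $C$ such that, for every $M$-elliptic $A$ on $\overline G$ without lower order terms and all $\nu\ge\nu_0$, $\lambda\in\Lambda_\theta$, the map $A_\lambda:H^2_{p,\gamma_j}(G)\to L_p(G)$ has an inverse satisfying {\rm(P1)} and {\rm(P2)}.
\end{lem}

\begin{proof}
Suppose not. For each $m\in\mathbb N$ choose an operator, with coefficient matrix $a_m$, for which the assertion fails with $\nu_0=C=m$. We apply Theorem \ref{thm:DDHPV} with $E=\ell_p$, $\omega=\theta/2$ and $\mathbf a^{kl}=\diag(a^{kl}_m)_{m\in\mathbb N}$. H\"older continuity and (E) follow from $M$-ellipticity.

For (LS), note that the quadratic polynomial $z\mapsto a_m(x,\xi+z\mathbf n)-\lambda$ has no real root and that the sum of its roots is real. Thus exactly one root $z_m$ lies in the open upper half plane. The matrices $a_m(x)$ stay in a compact set of positive definite matrices, so the $z_m$ stay in a compact subset of this half plane. Hence $v(t)=\big((iz_m)^{-j}e^{iz_mt}\eta_m\big)_m$ is the unique solution in $C_0([0,\infty);E)$.

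Let $B=\mathbf A+\nu_1$ be as in the theorem, and let $\sigma=\nu-\nu_1\ge0$. For $\lambda\in\Lambda_\theta$ we have $\lambda-\sigma\in\Lambda_\theta$ and $\mu^2\le C(1+|\lambda-\sigma|)$. Sectoriality of $B$ therefore gives (P1) with $k=0$ for $(B+\sigma-\lambda)^{-1}$. It also gives the case $k=2$, because $\|u\|_2\le C\|Bu\|_0$ by the open mapping theorem. The identity $f(B+\sigma)=f(\cdot+\sigma)(B)$ gives (P2).

Since $B$ acts componentwise, invertibility and these estimates hold for every component, with constants independent of $m$. So does (P1) for $k=1$, by the inequality $\|u\|_1^2\le C\|u\|_0\|u\|_2$. For large $m$ this is a contradiction.
\end{proof}

\subsection*{Manifolds}

\begin{lem}\label{lem:DN}
On $X$, the boundary operators $\gamma_0$ and $\gamma_1$ admit parametrices.
\end{lem}

\begin{proof}
Fix $j\in\{0,1\}$. For each of the two kinds of charts, choose a bounded smooth domain $G$ such that $\overline G$ lies in the range of the charts and is a neighborhood, relative to this range, of the fixed compact set containing the supports of the $\psi_\ell$. Let $G_\ell\subset X$ correspond to $G$ in the $\ell$-th chart, and let $A^{(\ell)}$ be the second order part of \eqref{eq:A} in that chart. Lemma \ref{lem:local} provides inverses $R^{(\ell)}(\lambda)$ of $A^{(\ell)}_\lambda$ on $G_\ell$, with constants independent of $\ell$. Put
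\[
P(\lambda)h=\sum_\ell\psi_\ell\,R^{(\ell)}(\lambda)(h|_{G_\ell}).
\]
Near $\supp\psi_\ell$, the boundary of $G_\ell$ coincides with $\partial X$, and its Euclidean exterior normal is $-\partial_t$. Since $\gamma_1\psi_\ell=0$, each summand lies in $H^2_{p,\gamma_j}(X)$. Uniform local finiteness gives
\[
\Big\|\sum_\ell\psi_\ell v_\ell\Big\|_k^p\le C\sum_\ell\|v_\ell\|^p_{H^k_p(G_\ell)},\qquad
\sum_\ell\|h\|_{L_p(G_\ell)}^p\le C\|h\|_0^p .
\]
Thus $P(\lambda)$ maps into $H^2_{p,\gamma_j}(X)$ and satisfies (P1) and (P2). It is continuous in $\lambda$ by the resolvent identity. Finally,
\[
A_\lambda P(\lambda)h-h=\sum_\ell\big(A\psi_\ell-\psi_\ell A^{(\ell)}\big)R^{(\ell)}(\lambda)(h|_{G_\ell}).
\]
The operators in parentheses are of first order, with uniformly bounded coefficients supported in $\supp\psi_\ell$. By (P1) for $R^{(\ell)}$, the sum has norm at most $C\mu^{-1}\|h\|_0$. This implies (P3).
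\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:DN} and Proposition \ref{prop:transfer}, $T$ admits parametrices, with constants that depend only on the stated data. By Lemma \ref{lem:inv}, for $\nu\ge\nu_0$ the resolvent of $A_T+\nu$ exists on $\Lambda_\theta$ and satisfies (P1) and (P2). In particular $A_T$ is closed. It is densely defined, because its domain contains the test functions supported in the interior of $X$. Now (P1) with $k=0$ says that $A_T+\nu$ is sectorial of type $\theta=\vartheta/2$, and (P2) says that it has a bounded $H^\infty(\Sigma_\vartheta)$-calculus.
\end{proof}

\end{document}
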